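\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\disk}{disk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the asymptotic formula for holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C29, 53C17}
\keywords{holonomy of short loops, radial gauge, privileged coordinates}

\begin{document}

\begin{abstract}
Grong and Pansu approximated the holonomy of a short loop in a Riemannian or sub-Riemannian manifold by the integral of the curvature in a radial gauge. We give an elementary proof that treats Euclidean space, Carnot groups and general manifolds at once. It makes no use of the tangent cone, and it also applies at singular points.
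\end{abstract}

\maketitle

\section{Introduction}
Consider a connection $\omega$, with curvature $\Omega$, on a principal bundle $\pi\colon P\to M$ whose structure group $G$ has Lie algebra $\mathfrak g$. By Ambrose and Singer \cite{AS}, the curvature determines the Lie algebra of the holonomy group. For abelian $G$, it even determines the holonomy of each contractible loop, through Stokes' formula. Grong and Pansu \cite{GP} showed that, for any $G$, the abelian formula remains accurate to high order on short loops, provided that the gauge and the filling disk are both radial. We prove their theorem in the following form. The terms are defined in Section~\ref{sec:Main}, and $\log$ is the inverse of $\exp$ near $1\in G$.

\begin{theorem}\label{th:Main}
Let $(M,D,g)$ be a sub-Riemannian manifold. Choose privileged, or more generally admissible, coordinates centered at $x\in M$. Let $\sigma$ be a radial gauge, put $p=\sigma(x)$, and suppose that $\sigma^*\Omega$ has weight $\geq m$, where $m\geq 1$. Then there are constants $\eps,C>0$ such that every horizontal loop $\gamma$ at $x$ of length $\ell(\gamma)<\eps$ satisfies
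$$\left|\log\Hol^\omega_p(\gamma)+\int_{\disk(\gamma)}\sigma^*\Omega\right|\leq C\,\ell(\gamma)^{2m}.$$
\end{theorem}

For privileged coordinates at a regular point of a bracket-generating $D$, this is \cite[Theorem~4.5]{GP}. Here $x$ may be singular and $D$ need not be bracket-generating. The versions for $\mathbb R^n$ and for Carnot groups, \cite[Theorems~1.1 and~2.6]{GP}, are special cases; see Section~\ref{sec:Flat}.

The only earlier proof that we know is the one in \cite{GP}. It rescales loops by dilations that multiply length by a constant, and so it starts with Carnot groups. A general manifold has no such dilations. They are supplied by an auxiliary sub-Riemannian structure in one dimension more, to which the bundle is pulled back, and the estimates there rest on the nilpotent approximation and on a comparison of its distance with that of $M$ \cite[Sections~4.2 and~4.3]{GP}. The transport equation is treated by embedding $\mathfrak g$ in a matrix algebra, inverting the differential of $\exp$ and running a Picard iteration \cite[Appendix~A]{GP}.

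Two observations make all of these steps unnecessary. First, the rescaled loop does not have to be horizontal for any structure. It is enough that its \emph{Euclidean} speed is bounded, and this follows from the fundamental theorem of calculus. Second, in a right-invariant metric on $G$, the solution of the transport equation has length $O(\ell^m)$. Along it, the differential of $\log$ is therefore $\id+O(\ell^m)$, which gives the error $O(\ell^{2m})$. The complete proof occupies Sections~\ref{sec:Curves} and~\ref{sec:Proof}.

The individual tools are known. We share with \cite{GP} the classical formula \eqref{Radial}, which recovers a connection from its curvature in a radial (Fock--Schwinger) gauge; compare \cite{Uh}. The induction in Lemma~\ref{lemma:Speed} is the usual one for the order of a function, see \cite[Proposition~4.10]{Be} and \cite[Proposition~3.1]{Je}. The rescaling in that lemma is the usual blow-up, except that no limit is taken. The length of parallel transport in an invariant metric is also used by Chanillo and Van Schaftingen \cite{CV}, who bound the size of the holonomy by an integral of $|\Omega|$ when the metric is bi-invariant.

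Sections~\ref{sec:GaugeFree} and~\ref{sec:Free} deduce the other two results announced in \cite{GP}, namely the gauge-free expansion and the gain of order for free distributions. Section~\ref{sec:Examples} exhibits a singular point and shows that the exponent $2m$ is optimal.

\section{Weighted coordinates and approximation of holonomy}\label{sec:Main}

\subsection{Horizontal curves and admissible coordinates}
Let $D\subseteq TM$ be a subbundle with a fiber metric $g$, and let $X_1,\dots,X_d$ be an orthonormal frame of $D$ near $x$. An absolutely continuous curve $\gamma\colon[0,1]\to M$ is \emph{horizontal} if $\dot\gamma\in D$ almost everywhere. Its length is $\ell=\ell(\gamma)=\int_0^1|\dot\gamma|_g\,dt$; all other curves have infinite length. Holonomy and integrals of forms do not depend on the parametrization, so we always take $|\dot\gamma|_g=\ell>0$. An estimate $O(\ell^k)$ is understood to hold for all sufficiently short horizontal curves starting at $x$ and for almost all $t$, with a constant independent of $\gamma$ and $t$.

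A smooth function $f$ has \emph{order} $\geq k$ if $(X_{j_1}\cdots X_{j_l}f)(x)=0$ for all choices of indices with $0\leq l<k$. We call coordinates $z_1,\dots,z_n$ centered at $x$, together with positive integers $w_1,\dots,w_n$, \emph{admissible} if each $z_i$ has order $\geq w_i$. Privileged coordinates are admissible by definition. They are the case in which $z_i$ has order exactly $w_i$ and, for each $k$, the number of $i$ with $w_i\leq k$ is $\dim D^k_x$. Here $D^k$ is spanned by the brackets of length $\leq k$ of the $X_j$, so that $D^1=D$.

We identify a neighborhood of $x$ with a small cube $U=(-2\rho,2\rho)^n$ on which all our data are defined, and put $Q=[-\rho,\rho]^n$.

\subsection{Weights, radial disks and radial gauges}
Set
$$\delta_s(z)=(s^{w_1}z_1,\dots,s^{w_n}z_n),\qquad S=\sum_i w_iz_i\partial_i .$$
For $s>0$ we have
\begin{equation}\label{Flow}
s\,\partial_s\delta_s(z)=S(\delta_sz)=(\delta_s)_*S(z).
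\end{equation}
For an integer $m$, a smooth function or form $\alpha$ on $U$, possibly $\mathfrak g$-valued, has \emph{weight} $\geq m$ if $\delta_s^*\alpha=O(s^m)$ as $s\downarrow0$, uniformly on compact sets. The coefficients of $\delta_s^*\alpha$ are smooth on $[0,1]\times U$. By Taylor's formula in $s$, it is thus equivalent to require $\delta_s^*\alpha=o(s^{m-1})$ pointwise, so this agrees with the definition in \cite{GP}.

The \emph{radial disk} of $\gamma$ is the map $\disk(\gamma)(s,t)=\delta_s(\gamma(t))$ on $[0,1]^2$. By \eqref{Flow}, the integral of a two-form $\eta$ over it is
\begin{equation}\label{Disk}
\int_{\disk(\gamma)}\eta=\int_0^1\!\!\int_0^1(\delta_s^*\eta)(S,\dot\gamma(t))\,\frac{ds}{s}\,dt .
\end{equation}

A gauge $\sigma\colon U\to P$ is \emph{radial} if $(\sigma^*\omega)(S)=0$. There is one through each $p\in P_x$: let $\sigma(z)$ be the parallel transport of $p$ along $s\mapsto\delta_sz$, $0\leq s\leq1$. This depends smoothly on $z$, and $r\mapsto\sigma(\delta_rz)$ is parallel because $\delta_s\delta_r=\delta_{sr}$.

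\subsection{One-forms along short curves}\label{sec:Curves}
The sub-Riemannian structure enters the proof only through the next lemma.

\begin{lemma}\label{lemma:Speed}
If a one-form $\alpha$ has weight $\geq m$, then $\alpha(\dot\gamma)=O(\ell^m)$.
\end{lemma}

\begin{proof}
Write $\dot\gamma=\sum_ju_jX_j$ with $|u_j|\leq\ell$. The $X_j$ are bounded on $Q$, so $\gamma$ stays in $Q$ when $\ell$ is small. We claim that $f\circ\gamma=O(\ell^k)$ for every $f$ of order $\geq k$. For $k=0$ this holds because $f$ is bounded on $Q$. For $k\geq1$, each $X_jf$ has order $\geq k-1$, so by induction
\begin{equation}\label{Induction}
(f\circ\gamma)'=\sum_ju_j\,(X_jf)\circ\gamma=O(\ell^k).
\end{equation}
Integrating from $f(x)=0$ proves the claim.

By \eqref{Induction}, $(z_i\circ\gamma)'=O(\ell^{w_i})$. Hence, if $r=c\ell$ for a large fixed $c$, every coordinate of the curve $\beta=\delta_{1/r}\circ\gamma$ has derivative bounded by $\rho$. As $\beta(0)=0$, both $\beta$ and $\dot\beta$ take values in $Q$. Therefore $\alpha(\dot\gamma)=(\delta_r^*\alpha)(\dot\beta)=O(r^m)=O(\ell^m)$.
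\end{proof}

\subsection{Proof of Theorem~\ref{th:Main}}\label{sec:Proof}
Put $A=\sigma^*\omega$ and $R=\sigma^*\Omega=dA+\frac12[A,A]$. Since $A(S)=0$, Cartan's formula gives $\mathcal L_SA=\iota_S\,dA=\iota_SR$. By \eqref{Flow}, it follows that $s\,\partial_s\delta_s^*A=\iota_S\delta_s^*R$. The map $\delta_0$ is constant, so $\delta_0^*A=0$ and
\begin{equation}\label{Radial}
\delta_r^*A=\int_0^r\iota_S\delta_s^*R\,\frac{ds}{s},\qquad 0\leq r\leq1 .
\end{equation}
The right-hand side is $O(r^m)$, so $A$ has weight $\geq m$. Let $B(t)=A(\dot\gamma(t))$. From Lemma~\ref{lemma:Speed}, and from \eqref{Disk} and \eqref{Radial} with $r=1$, we get
\begin{equation}\label{B}
B=O(\ell^m),\qquad\int_0^1B\,dt=\int_{\disk(\gamma)}R .
\end{equation}

The parallel lift of $\gamma$ from $p$ is $\sigma(\gamma(t))\cdot a(t)$, where $\dot a=-B\cdot a$ and $a(0)=1$, and $\Hol_p^\omega(\gamma)=a(1)$. In a right-invariant Riemannian metric on $G$, the curve $a$ has speed $|B|$. It thus stays within distance $O(\ell^m)$ of $1$, and in particular in the domain of $\log$. For $b$ near $1$, define a linear map $L_b\colon\mathfrak g\to\mathfrak g$ by $L_b\xi=(d\log)_b(\xi\cdot b)$. It depends smoothly on $b$ and $L_1=\id$, so $L_{a(t)}=\id+O(\ell^m)$. By \eqref{B},
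$$\log a(1)=-\int_0^1L_{a(t)}B(t)\,dt=-\int_{\disk(\gamma)}R+O(\ell^{2m}).$$
This is the assertion. \qed

\subsection{The Euclidean and Carnot cases}\label{sec:Flat}
On a Carnot group, translate $x$ to the identity and use exponential coordinates adapted to the stratification, so that the $\delta_s$ are the group dilations. For a left-invariant frame of $D$ we have $X_j(f\circ\delta_s)=s\,(X_jf)\circ\delta_s$. Hence $X_{j_1}\cdots X_{j_l}z_i$ is homogeneous of degree $w_i-l$ and vanishes at $0$ if $l<w_i$. The coordinates are admissible, and we obtain \cite[Theorem~2.6]{GP}.

On $\mathbb R^n$ all $w_i$ equal $1$. With $R_{ij}=R(\partial_i,\partial_j)$, the coefficients of $\delta_s^*R$ are $s^2R_{ij}(sz)$, so we may always take $m=2$. To do better, regard sections $\varphi$ of $\Ad(P)$, such as $\Omega_{ij}=\Omega(\partial_i,\partial_j)$, as equivariant functions on $P$. Their covariant derivative is given by
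\begin{equation}\label{Cov}
\sigma^*(\nabla_X\varphi)=X(\sigma^*\varphi)+[A(X),\sigma^*\varphi].
\end{equation}
The bracket vanishes when we differentiate along a ray from $0$. Thus, for a constant vector $v$, the $l$-th derivative of $s\mapsto R_{ij}(sv)$ at $0$ is $((\nabla_v)^l\Omega_{ij})(p)$. If $\Omega$ and its covariant derivatives up to order $k$ are zero at $x$, we may therefore take $m=k+3$. This is \cite[Theorem~1.1]{GP}.

\section{Gauge-free expansion}\label{sec:GaugeFree}
We return to arbitrary admissible coordinates. For a word $\mu=(\mu_1,\dots,\mu_l)$ in $1,\dots,n$ of length $|\mu|=l\geq0$, write
$$z_\mu=z_{\mu_1}\cdots z_{\mu_l},\qquad\partial_\mu=\partial_{\mu_1}\cdots\partial_{\mu_l},\qquad\nabla_\mu=\nabla_{\partial_{\mu_1}}\cdots\nabla_{\partial_{\mu_l}}.$$
The sums below run over triples $(\mu,i,j)$, and $W$ stands for $w_{\mu_1}+\dots+w_{\mu_l}+w_i+w_j$.

\begin{theorem}\label{th:Taylor}
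Under the hypotheses of Theorem~\ref{th:Main}, for every $k<2m$,
\begin{equation}\label{Taylor}
\log\Hol_p^\omega(\gamma)=-\sum_{W\leq k}\frac{w_i}{|\mu|!\,W}\,(\nabla_\mu\Omega_{ij})(p)\int_\gamma z_\mu z_i\,dz_j+O(\ell^{k+1}).
\end{equation}
The sum is the integral over $\disk(\gamma)$ of the weighted Taylor polynomial
$$T=\frac12\sum_{W\leq k}\frac{z_\mu}{|\mu|!}\,(\nabla_\mu\Omega_{ij})(p)\,dz_i\wedge dz_j .$$
\end{theorem}

No gauge appears in \eqref{Taylor}. On a Carnot group this is \cite[Theorem~3.1]{GP}. On $\mathbb R^n$, with $m=2$ and $k=3$, the numerical coefficients are $\frac12$ and $\frac13$, and we get \cite[Theorem~1.2]{GP}.

\begin{proof}
A function has weight $\geq N$ exactly when all monomials in its Taylor series do. So $\partial_l$ lowers weights by at most $w_l$, and weights add under products. The function $A_l=A(\partial_l)$ has weight $\geq m-w_l$, and $R_{ij}$ has weight $\geq m-w_i-w_j$. By \eqref{Cov}, $\sigma^*(\nabla_\mu\Omega_{ij})$ arises from $R_{ij}$ by applying operators $\partial_l+\ad A_l$. After expanding, every term other than $\partial_\mu R_{ij}$ contains a factor from $A$, and so has weight $\geq2m-W$. Hence
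$$(\nabla_\mu\Omega_{ij})(p)=(\partial_\mu R_{ij})(0)\qquad\text{if }W<2m,$$
which shows that $R-T$ has weight $\geq k+1$.

Put $\tau=\int_0^1\iota_S\delta_s^*T\,\frac{ds}s$. Then $\int_\gamma\tau=\int_{\disk(\gamma)}T$ by \eqref{Disk}. This is the sum in \eqref{Taylor}, because $\iota_S(dz_i\wedge dz_j)=w_iz_i\,dz_j-w_jz_j\,dz_i$ and $\int_0^1s^{W-1}ds=1/W$. By \eqref{Radial},
$$\delta_r^*(A-\tau)=\int_0^r\iota_S\delta_s^*(R-T)\,\frac{ds}s=O(r^{k+1}).$$
Lemma~\ref{lemma:Speed} gives $\int_\gamma A=\int_\gamma\tau+O(\ell^{k+1})$, and we conclude by \eqref{B} and Theorem~\ref{th:Main}.
\end{proof}

\section{Higher order for free distributions}\label{sec:Free}
Connections that agree over $D$ have the same holonomy on horizontal loops. This freedom is used in \cite{GP} to raise the weight of the curvature, by means of the selectors of \cite{CGJK}. Selectors yield an explicit formula for the new connection. For its existence, the rank count in the proof of \cite[Corollary~5.3]{GP} is already enough.

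\begin{theorem}\label{th:Free}
Let $D$ be bracket-generating. Suppose that the rank of $D^q$ is everywhere equal to the dimension $\nu$ of the free nilpotent Lie algebra of step $q$ on $d$ generators. Then there is a connection $\tilde\omega$, equal to $\omega$ over $D$, whose curvature $\tilde\Omega$ has weight $\geq q+1$ in every gauge and all privileged coordinates. Consequently, if $\sigma$ is radial for $\tilde\omega$ and $\sigma(x)=p$, then
$$\log\Hol_p^\omega(\gamma)=-\int_{\disk(\gamma)}\sigma^*\tilde\Omega+O(\ell^{2q+2}).$$
\end{theorem}

Taking $q=k+1$, this implies \cite[Theorem~1.3]{GP}.

\begin{proof}
Let $\hat X_j$ be the $\omega$-horizontal lift of $X_j$, and let $E\subseteq TP$ be spanned by the brackets of length $\leq q$ of the $\hat X_j$. It is $G$-invariant, and independent of the frame by the Leibniz rule. Its fibers have dimension at most $\nu$ and project onto those of $D^q$, hence project isomorphically. Adding to $E$ the $\omega$-horizontal lift of a complement of $D^q$ in $TM$, we obtain the kernel of a connection $\tilde\omega$ that equals $\omega$ over $D$.

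Fix privileged coordinates at $x$. Choose brackets $Y_i$ of length $w_i$ of the $X_j$ that form a frame near $x$, with dual coframe $\theta_i$. Let $\hat Y_i$ be the same brackets of the $\hat X_j$. If $w_i+w_j\leq q$, then $\hat Y_i$, $\hat Y_j$ and their bracket lie in $E$, so $\tilde\Omega(\hat Y_i,\hat Y_j)=-\tilde\omega([\hat Y_i,\hat Y_j])=0$. In any gauge, $\tilde\Omega$ is thus a combination, with smooth coefficients, of the forms $\theta_i\wedge\theta_j$ with $w_i+w_j\geq q+1$. It remains to see that $\theta_j$ has weight $\geq w_j$. This is standard, cf.~\cite[Section~5.1]{Be}, and we include a proof.

Let $\Psi(y)$ be the time-one flow of $\sum_iy_iY_i$ from $x$; it is a local diffeomorphism. The Taylor series of $f\circ\Psi$ is $\sum_\mu y_\mu(Y_\mu f)(x)/|\mu|!$, so $f\circ\Psi$ has weight $\geq k$ if $f$ has order $\geq k$. Apply this to the $z_i$. It shows that the automorphism $\Psi^*$ of the algebra of formal power series maps the ideal $I_k$ of series of weight $\geq k$ into itself. As $I_k$ has finite codimension, $\Psi^*I_k=I_k$. Therefore every $f$ of order $\geq k$ has weight $\geq k$.

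In particular, the entry $(i,j)$ of the matrix $(Y_jz_i)$ has weight $\geq w_i-w_j$. By Cramer's rule, the entry $\theta_j(\partial_i)$ of its inverse has weight $\geq w_j-w_i$. So $\theta_j$ has weight $\geq w_j$. The last assertion is Theorem~\ref{th:Main} for $\tilde\omega$.
\end{proof}

\section{Examples}\label{sec:Examples}

\subsection{The Martinet distribution}
On $\mathbb R^3$, let $X_1=\partial_1$ and $X_2=\partial_2+z_1^2\partial_3$. The origin is singular, since the rank of $D^2$ drops on the plane $z_1=0$. The standard coordinates with weights $(1,1,3)$ are admissible there, so Theorems~\ref{th:Main} and~\ref{th:Taylor} apply.

\subsection{Optimality of the exponent}
Suppose that $\xi_2,\xi_3\in\mathfrak g$ do not commute, and let $m\geq2$. On the trivial bundle over Euclidean $\mathbb R^3$, take
$$A=z_1^{m-2}\sum_{j=2}^3(z_1\,dz_j-z_j\,dz_1)\,\xi_j .$$
Then $A(S)=0$ and the curvature has weight $\geq m$. Around the triangle with vertices $0$, $se_1$, $se_1+se_j$, only the middle side contributes, and the holonomy is $\exp(-s^m\xi_j)$. Let $\gamma$ traverse this triangle for $j=2$ and then for $j=3$. Its length is $(4+2\sqrt2)s$, and $\int_{\disk(\gamma)}R=s^m(\xi_2+\xi_3)$ by \eqref{B}. The Baker--Campbell--Hausdorff formula gives
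$$\log\Hol_p^\omega(\gamma)+\int_{\disk(\gamma)}R=\tfrac12s^{2m}[\xi_3,\xi_2]+O(s^{3m}).$$
Thus the exponent in Theorem~\ref{th:Main} cannot be raised for any nonabelian $\mathfrak g$.

\end{document}
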